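\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{deff}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Dic}{Dic}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Bs}{\mathrm{Bs}}

\title{The Classification of Groups Acting Freely on Calabi-Yau\\ Hypersurfaces in a Product of del Pezzo Surfaces}
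\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Let $X$ be a product of $n\geq 2$ del Pezzo surfaces. We classify, for every $n$, the free group actions on smooth anticanonical divisors $Y$ of $X$. Every automorphism of $Y$ extends to $X$, and we give an explicit necessary and sufficient condition for a finite subgroup of $\Aut(X)$ to act freely on some smooth $Y$. For $n=2$ the non-trivial quotients form exactly $41$ irreducible families of Calabi-Yau threefolds, which we list with their fundamental groups and Hodge numbers. No computer calculation is used.
\end{abstract}

\tableofcontents

\section{Introduction}

The three-generation manifold of Tian and Yau \cite{TY} is built from two cubic surfaces: one takes a smooth anticanonical divisor in their product and divides it by a free action of $\Z_3$. Braun, Candelas and Davies \cite{BCD} obtained Euler characteristic $-6$ in a second way, from two del Pezzo surfaces of degree six and a group of order twelve.

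\medskip

\noindent Bini and Favale \cite{BF} studied this construction for an arbitrary product $X=S_1\times S_2$ of del Pezzo surfaces. They described $\Aut(X)$ and showed that the order of a group acting freely on a smooth $Y\in|-K_X|$ divides an explicit number $M(S_1,S_2)$. For many pairs they found a subgroup of $\Aut(X)$ of this order, and for some others they proved that there is none. Their paper does not determine all the groups. It also leaves open the products with a factor of degree two and, in three cases, the least height $h^{1,1}+h^{1,2}$ of a quotient.

\medskip

\noindent The subgroups of $\Aut((\P^1)^4)$ were later studied by Bini, Favale, Neves and Pignatelli \cite{BFNP}. Many of our threefolds are complete intersections in products of projective spaces. For these, following Candelas and Davies \cite{CD}, Braun \cite{Br} listed by computer the free actions which are linear in a fixed presentation, and the Hodge numbers were computed in \cite{CCM,CGL}. Such a list depends on the presentation, as Gray and Wang showed \cite{GW}. Very recently Wang \cite{W} proved its completeness, for suitable presentations, for $7509$ of $7820$ entries of the list of complete intersection threefolds. All these classifications concern dimension three, and smoothness is checked one example at a time.

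\medskip

\noindent In this paper we solve the problem for all products of del Pezzo surfaces, with any number of factors, and for all automorphisms of $Y$. Infinitely many groups now occur, so a uniform proof of smoothness is needed. This is the main difficulty, because the invariant part of $|-K_X|$ often has a base locus of positive dimension. A base point gives a linear relation among the product tensors attached to its orbit. We first show, by estimating some explicit finite sums, that very few coordinates of a base point can be special. Next we bound the dimension of the base locus with the splitting theorem of Lovitz and Petrov \cite{LP}. The bound does not depend on the group or on the number of factors, and a Bertini argument concludes.

\medskip

\noindent Section \ref{necessary} contains the necessary conditions, and Section \ref{known} the actions on a single factor. Existence is proved in Section \ref{new} and the two exceptions are treated in Section \ref{non}. In Section \ref{relation} we extend automorphisms from $Y$ to $X$. Section \ref{list} lists the threefolds.

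\medskip

\noindent To state the results, split every copy of $\P^1\times\P^1$ in $X$ into two lines. This gives $X=F_1\times\dots\times F_r$, where each $F_i$ is $\P^1$ or a del Pezzo surface other than $\P^1\times\P^1$. We call the $F_i$ the \emph{factors} of $X$; they are permuted by $\Aut(X)$. An action of a finite group on a manifold $F$ is \emph{special} if every non-trivial element has finitely many fixed points and has Jacobian determinant $(-1)^{\dim F}$ at each of them. The special actions on the factors are written out in Table \ref{tab:special}.

\begin{thmA}
Let $X$ be a product of $n\geq 2$ del Pezzo surfaces. If $Y\in|-K_X|$ is smooth, then $\Aut(Y)$ is finite and each of its elements extends uniquely to $X$. A finite group $G\leq\Aut(X)$ preserves some smooth $Y\in|-K_X|$ and acts freely on it if and only if the following hold:
\begin{itemize}
\item[(a)] every element of prime order of $G$ preserves every factor of $X$;
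\item[(b)] the stabilizer in $G$ of each factor acts specially on it;
\item[(c)] no factor is a surface of degree one, and $|G|\leq 2$ if some factor is a surface of degree two.
\end{itemize}
\end{thmA}

\begin{thmB}
For $n=2$, the free quotients $Y/G$ with $G\neq 1$ form exactly $41$ irreducible families, listed in Table \ref{tab:three}. Members of different families are not isomorphic.
\end{thmB}

\noindent Many of the threefolds of Theorem B appear in the papers quoted above, and we do not claim that any individual one is new. What the theorem adds is that the list is complete.

\section{Preliminaries}\label{prelim}

We work over $\C$. We write $dP_d$ for a del Pezzo surface of degree $d\leq 8$ which is a blow-up of $\P^2$, and $\F_0$ for $\P^1\times\P^1$. A \emph{line} on a del Pezzo surface is a $(-1)$-curve. On a del Pezzo surface of degree $d$ the system $|-K|$ is base point free for $d\geq2$ and very ample for $d\geq3$. For these facts, the anticanonical models, and the groups $\Aut(dP_6)$ and $\Aut(dP_5)$, see \cite[Chapter 8]{Dol}. Automorphisms always act on $-K=\det T$ through their differentials.

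\medskip

\noindent Throughout, $X$ is a product of $n\geq2$ del Pezzo surfaces. By adjunction and the Lefschetz hyperplane theorem, a smooth $Y\in|-K_X|$ is a simply connected Calabi-Yau manifold with $H^2(Y,\Z)=H^2(X,\Z)$. Suppose that $G$ acts freely on $Y$. Since $\dim Y$ is odd, the holomorphic Lefschetz formula shows that $G$ preserves the volume form. So $Y/G$ is a Calabi-Yau manifold with fundamental group $G$.

\medskip

\noindent We shall use three results from the literature.

\begin{thm}[Demazure \cite{Dem}, Hidaka-Watanabe \cite{HW}]\label{thm:duval}
Let $\bar S$ be a projective surface with Du Val singularities such that $-K_{\bar S}$ is ample, and put $e=K_{\bar S}^2$. Then $h^0(-K_{\bar S})=e+1$, and the general member of $|-K_{\bar S}|$ is a smooth elliptic curve in the smooth locus of $\bar S$. The system is base point free if $e\geq2$. If $e=1$ it has one base point, which is a smooth point of $\bar S$.
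\end{thm}

\begin{thm}[Koll\'ar \cite{Kol}; see {\cite[Theorem 3.1]{CO}}]\label{thm:kollar}
If $Y$ is a smooth anticanonical divisor in a Fano manifold $M$ of dimension at least four, restriction identifies $\Pic(M)$ with $\Pic(Y)$ and $\Nef(M)$ with $\Nef(Y)$.
\end{thm}

\noindent A finite family of non-zero vectors is \emph{connected} if it cannot be divided into two non-empty subfamilies whose spans meet only in $0$. Every finite family of non-zero vectors is the disjoint union of its maximal connected subfamilies, called its \emph{components}, and its span is the direct sum of their spans.

\begin{thm}[Lovitz-Petrov {\cite[Theorem 4]{LP}}]\label{thm:split}
Let $(z_{a,1}\otimes\dots\otimes z_{a,n})_a$ be a connected family of non-zero product tensors, spanning a space of dimension $R$. Let $r_j$ be the dimension of the span of $(z_{a,j})_a$. Then $\sum_j(r_j-1)\leq R-1$.
\end{thm}

\noindent Finally, let $\Lambda$ be a non-zero space of sections of a line bundle on a projective manifold. At a base point $x$, let $\rk(x)$ be the dimension of $\{d_xs: s\in\Lambda\}$.

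\begin{lem}\label{lem:bertini}
Suppose that the base locus of $\Lambda$ is a finite union of locally closed sets $Z$ such that $\rk(x)>\dim Z$ for all $x\in Z$. Then the general member of $\Lambda$ is smooth.
\end{lem}

\begin{proof}
Off the base locus this is Bertini's theorem. The pairs $(x,s)\in Z\times\Lambda$ with $d_xs=0$ form a set of dimension less than $\dim\Lambda$, so they do not dominate $\Lambda$.
\end{proof}

\section{Necessary Conditions}\label{necessary}

By Theorem \ref{thm:extend}, whose proof is independent of Sections \ref{necessary}--\ref{non}, every group of automorphisms of $Y$ is a finite subgroup of $\Aut(X)$ and permutes the factors. The next lemma is a general form of the comparison of eigenvalues at different fixed points used in \cite{BF,BFNP}.

\begin{lem}\label{lem:det}
Let $h$ be an automorphism of finite order of a Fano manifold $F$.
\begin{itemize}
\item[(i)] $\Fix(h)$ is not empty.
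\item[(ii)] If $h$ preserves an anticanonical divisor $\{s=0\}$ disjoint from $\Fix(h)$, then $\Fix(h)$ is finite and $\det d_xh$ is the eigenvalue of $h$ on $s$, for every $x\in\Fix(h)$.
\item[(iii)] If $\Fix(h)$ is finite and $\det d_xh=\delta$ for all $x\in\Fix(h)$, then $\delta=(-1)^{\dim F}$.
\end{itemize}
\end{lem}

\begin{proof}
If $\Fix(h)$ is finite, let $\lambda_{x,k}$ be the eigenvalues of $d_xh$. Since $H^q(\O_F)=0$ for $q>0$, the holomorphic Lefschetz formula reads
\begin{equation}\label{eq:lef}
\sum_{x\in\Fix(h)}\ \prod_k\frac1{1-\lambda_{x,k}}=1 .
\end{equation}
This gives (i). Under the hypothesis of (iii), complex conjugation multiplies every term by $(-1)^{\dim F}\delta$, so this number is $1$. In (ii), $\Fix(h)$ is finite because it misses an ample divisor, and $h$ acts on the fibre of $-K_F$ at $x$, which is spanned by $s(x)$, as $\det d_xh$.
\end{proof}

\begin{deff}
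A finite subgroup $G$ of $\Aut(X)$ is \emph{admissible} if it satisfies conditions (a) and (b) of Theorem A. We denote by $\Omega=\Omega(G)$ the normal subgroup generated by the elements of prime order.
\end{deff}

\begin{thm}\label{thm:necessary}
If $G$ acts freely on a smooth $Y\in|-K_X|$, then $G$ is admissible.
\end{thm}

\begin{proof}
Let $g\neq1$. By Lemma \ref{lem:det}(ii), the set $\Fix(g)\subset X$ is finite and $\det dg$ is constant on it.

Suppose that $g$ has prime order $p$ and moves a factor $F$. On the product of the $p$ translates of $F$, the fixed locus of $g$ is a copy of $F$. On the product of the other factors $g$ has a fixed point. So $\Fix(g)$ is infinite, which is absurd. This proves (a).

If $g$ preserves $F$, write $X=F\times X'$ and $g=g_F\times g'$. As $g'$ has a fixed point, $\Fix(g_F)$ is finite and $\det dg_F$ is constant on it. Now (b) follows from Lemma \ref{lem:det}(iii).
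\end{proof}

\noindent If a subgroup $H\leq G$ acts on $F$, put
\[
\Ind_H^GF=\{x\colon G\to F \mid x(hg)=h\,x(g)\text{ for all }h\in H\}\simeq F^{[G:H]},
\]
with the action $(\gamma x)(g)=x(g\gamma)$. We call this a \emph{block} if $F$ is $\P^1$ or a del Pezzo surface other than $\F_0$, the subgroup $H$ contains $\Omega$, and its action on $F$ is special. Collecting the factors into orbits, we see that \emph{$G$ is admissible if and only if $X$ is equivariantly a product of blocks}. If $G$ acts freely on $Y$, then
\begin{equation}\label{eq:h11}
h^{1,1}(Y/G)=\sum_{\text{blocks}}\rho(F,H),\qquad\text{where }\rho(F,H)=\operatorname{rank}\Pic(F)^H .
\end{equation}

\section{Known Examples: Actions on One Factor}\label{known}

A special action on a surface $S$ makes $S$ a cover, \'etale in codimension one, of a Du Val del Pezzo surface. Such covers are known from the work of Miyanishi and Zhang \cite{MZ}; see also Gao \cite{Gao}. We derive the smooth case directly, since we need the normal forms and the invariant linear systems.

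\begin{lem}\label{lem:surface}
Let $H\neq1$ act specially on a del Pezzo surface $S$ of degree $d$. Write $H^0(-K_S)=U\oplus W$, where $U$ is the invariant part and $W$ is its $H$-stable complement.
\begin{itemize}
\item[(i)] $H$ is abelian, its order divides $d$, and it permutes the lines of $S$ freely.
\item[(ii)] $H^0(-K_S)$ is the sum of a trivial character and $d/|H|$ regular representations.
\item[(iii)] If $|H|<d$, then $U$ has no base point.
\item[(iv)] If $|H|=d$, then $\dim U=2$ and the base locus $B$ of $U$ is one free orbit. At each point of $B$ the differentials of the elements of $U$ span the cotangent space. In an invariant trivialization of $-K_S|_B$, restriction identifies $W$ with the functions on $B$ of sum zero.
\end{itemize}
\end{lem}

\begin{proof}
The quotient $\bar S=S/H$ has Du Val singularities, lying exactly under the points with non-trivial stabilizer, and $-K_S$ is the pull-back of $-K_{\bar S}$. So Theorem \ref{thm:duval} applies with $e=d/|H|$, and $U=H^0(-K_{\bar S})$. This gives (iii).

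A general element of $U$ cuts out a smooth elliptic curve $E\subset S$ on which $H$ acts freely, hence by translations. A line meets $E$ in one point, so its stabilizer is trivial. This gives (i). Every $h\neq1$ has trace zero on $H^0(E,-K_S|_E)$ by the holomorphic Lefschetz formula, so (ii) follows from the restriction sequence of $E$.

In (iv), two generators of $U$ meet in $d=K_S^2$ distinct points, hence transversally. Their Koszul complex and $H^1(K_S)=0$ show that $U$ is the kernel of the restriction to $B$. So $W$, which has dimension $d-1$ and no invariants, embeds in the regular representation $\C^B$.
\end{proof}

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|c|}\hline
$F$ & $H$ & action & $\rho(F,H)$\\ \hline\hline
$\P^1$ & $\Z_2$; $\Z_2^2$ & $z\mapsto-z$; the same and $z\mapsto1/z$ & $1$; $1$\\ \hline
$\P^2$ & $\Z_3$; $\Z_3^2$ & $\diag(1,\omega,\omega^2)$; the same and a cyclic permutation & $1$; $1$\\ \hline
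$dP_6$ & $\Z_2$; $\Z_3$; $\Z_6$ & powers of $(x,y)\mapsto(y,y/x)$ on the open torus & $3$; $2$; $1$\\ \hline
$dP_5$ & $\Z_5$ & a $5$-cycle in $\Aut(dP_5)=\mathfrak S_5$ & $1$\\ \hline
 & $\Z_2$ & $(u_0:u_1:u_2:-t_1:-t_2)$, two invariant quadrics & $4$\\
$dP_4$ & $\Z_2^2$ & $(u_0:u_1:\pm t_1:\pm t_2:\pm t_3)$ with an even number & $3$\\
 & & \quad of minus signs, two invariant quadrics & \\
 & $\Z_4$ & $(u_0:u_1:\mathrm it_1:-t_2:-\mathrm it_3)$, one invariant & $2$\\
 & & \quad and one anti-invariant quadric & \\ \hline
$dP_3$ & $\Z_3$ & $(u_0:u_1:\omega t_1:\omega^2t_2)$, an invariant cubic & $3$\\ \hline
$dP_2$ & $\Z_2$ & $(u_0:u_1:-t:-w)$ on $w^2=f_4(u_0,u_1,t)$, $f_4$ even in $t$ & $5$\\ \hline
\end{tabular}
\caption{The special actions. Here $\omega=e^{2\pi\mathrm i/3}$.}\label{tab:special}
\end{table}

\begin{prop}\label{prop:table}
Let $F$ be $\P^1$ or a del Pezzo surface other than $\F_0$. The special actions of non-trivial groups on $F$ are exactly those of Table \ref{tab:special}, and every entry occurs. For a fixed abstract group $H$ and a fixed type of $F$, they form one irreducible family. The only exception is $H=\Z_3^2$, which has two actions, distinguished by the commutator of the lifts of two generators to $\mathrm{GL}_3$.
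\end{prop}

\begin{proof}
On $\P^1$, an action is special exactly when every non-trivial element acts as an involution. The faithful actions of $\Z_2$ and of $\Z_2^2$ are unique up to isomorphism. Now let $F=S$ be a surface of degree $d$. Lemma \ref{lem:surface}(i) excludes $dP_1$, and also $dP_7$ and $dP_8$, which have three lines and one line.

\smallskip
\noindent\emph{Degree $9$.} The group $H$ acts on the cubic $E$ by translations preserving $\O_E(1)$, so $H\leq\Z_3^2$. An element of order three with isolated fixed points is conjugate to $\diag(1,\omega,\omega^2)$, whose action is special. The diagonal subgroup $\Z_3^2$ contains an element fixing a line. So for $H=\Z_3^2$ the lifts of two generators have commutator $\omega^{\pm1}$, and this gives the two actions in the table.

\smallskip
\noindent\emph{Degree $6$.} The cyclic group $H$ embeds in the symmetry group of the hexagon of lines. A reflection preserving no line exchanges two lines through a fixed point, where its determinant is $-1$. So a generator of $H$ maps to a rotation. A non-trivial rotation has no eigenvalue $1$ on the character lattice, so all its lifts are conjugate under the torus. It is also conjugate to its inverse. Conversely, these actions have no fixed point on the hexagon, which is anticanonical, so they are special by Lemma \ref{lem:det}.

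\smallskip
\noindent\emph{Degree $5$.} All $5$-cycles are conjugate. Each rotates an anticanonical pentagon of lines, so Lemma \ref{lem:det} applies again.

\smallskip
\noindent\emph{Degrees $4$, $3$, $2$.} Lemma \ref{lem:surface}(ii) gives the action on the anticanonical coordinates. Let $d=4$. A quadric which is anti-invariant under an involution of $H$ contains its fixed plane, and if it contained $S$ there would be a fixed curve. So involutions fix both equations. For $H=\Z_4$, two anti-invariant quadrics would contain the fixed line $t_1=t_2=t_3=0$. Two invariant quadrics would contain the fixed point $(0:0:1:0:0)$, at which $U$ vanishes, against Lemma \ref{lem:surface}(iv). For $d=3$, the cubic does not contain the fixed line, so it is invariant. For $d=2$, the coordinate $w$ changes sign, since otherwise the curve $t=0$ is fixed.

Conversely, let $S$ be smooth with equations as in the table, and let $h\in H$ have prime order. Then $h$ multiplies two coordinates $z_1,z_2$ by $\lambda,\lambda^{-1}\neq1$, and fixes the other coordinates and the equations. By the Jacobian criterion, the only fixed points of the ambient space which can lie on a smooth $S$ are those with $z_1=z_2=0$. The equations have no term of degree one in $(z_1,z_2)$, so at these points $z_1,z_2$ give local coordinates on $S$ and $\det dh=1$. The generator of $\Z_4$ has eigenvalues $\mathrm i,-\mathrm i$ in the same local coordinates. So the action is special.

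In each case the equations range over an open subset of a vector space. It is not empty: take Fermat equations for $d=2,3$, general diagonal quadrics for $d=4$ and $H=\Z_2,\Z_2^2$, and
\[
t_1t_3+t_2^2+u_0^2+u_1^2=t_1^2+t_3^2+t_2u_0=0
\]
for $H=\Z_4$. The discriminant of this pencil has the five distinct roots $0,\pm2,\pm\frac12$.

\smallskip
\noindent\emph{The last column.} By \eqref{eq:lef}, an element of order $2,3,4,5,6$ has respectively $4,3,2,2,1$ fixed points on $S$. By the topological Lefschetz formula its trace on $\Pic(S)$ is this number minus $2$. Averaging over $H$ gives $\rho(S,H)$.
\end{proof}

\noindent For instance, the Tian-Yau example is the product of two blocks $dP_3$ with $G=H=\Z_3$. The examples of \cite{BCD} are the single blocks $\Ind_{\Z_6}^GdP_6$ with $|G|=12$.

\medskip

\noindent Let $G\neq1$ be admissible. In every block $\Omega(H)=\Omega$. So $H=\Omega$, unless $\Omega=\Z_2$ and $(F,H)=(dP_4,\Z_4)$. The orders of $G$ and $\Omega$ have the same prime divisors, so $G$ is a $p$-group unless $\Omega=\Z_6$. If $\Omega=\Z_3$, then $G$ is cyclic, being a $3$-group with one subgroup of order three.

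\section{New Examples: Existence in Every Dimension}\label{new}

This section proves the following result.

\begin{thm}\label{thm:exist}
Let $G\leq\Aut(X)$ satisfy (a), (b) and (c). Then the general $G$-invariant section of $-K_X$ defines a smooth divisor on which $G$ acts freely.
\end{thm}

\noindent For $G=1$ the system $|-K_X|$ is base point free and there is nothing to prove. From now on $G\neq1$ is admissible.

\subsection{The invariant sections}\label{setup}

We first put the factors $\P^1$ back into pairs. If there are such factors, their number is even, $G$ is a $2$-group, and $G/\Omega$ permutes them freely. If $G=\Omega$ we pair them arbitrarily. Otherwise we choose $H\supset\Omega$ with $[H:\Omega]=2$, identify each orbit with $G/\Omega$, and take as pairs the fibres of $G/\Omega\to G/H$. An element $h$ exchanging the members of a pair has $h^2\in\Omega\setminus\{1\}$. So it has finitely many fixed points on this copy of $\F_0$. At these $dh$ is antidiagonal with square $-1$, hence has determinant $1$.

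Thus $X=S_1\times\dots\times S_n$, the group $G$ permutes the del Pezzo surfaces $S_j$, and the stabilizer $H_j$ of the index $j$ contains $\Omega$ and acts specially on $S_j$. Let $d_j\geq2$ be the degree of $S_j$. Write
\[
V_j=H^0(-K_{S_j})=U_j\oplus W_j
\]
as in Lemma \ref{lem:surface}, and let $B_j$ be the base locus of $U_j$. We call $j$ \emph{critical} if $B_j\neq\emptyset$, that is, if $|H_j|=d_j$. For a set $J$ of indices put $V_J=\bigotimes_{j\in J}V_j$, $B_J=\prod_{j\in J}B_j$ and $x_J=(x_j)_{j\in J}$. The group acts on $V=H^0(-K_X)=\bigotimes_jV_j$ through the isomorphisms $g\colon V_j\to V_{gj}$. No signs appear, because the $S_j$ have even dimension. We write $\Bs$ for the base locus of $V^G$, and for $x\in X$ we put
\[
I(x)=\{j: x_j\in B_j\}.
\]

An \emph{invariant family} is a collection $u=(u_j)$ with $u_j\in U_j$ and $gu_j=u_{gj}$ for all $g$ and $j$. It is obtained by choosing one $u_j\in U_j$ freely in each orbit. So, given $x$, a general $u$ has $u_j(x_j)\neq0$ for all $j\notin I(x)$. Put $u_J=\bigotimes_{j\in J}u_j$. For $K\leq G$ and $f\in V_J$ we have the $K$-invariant section
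\begin{equation}\label{eq:average}
[f]_K=\sum_{g\in K}gf\otimes u_{(gJ)^c}.
\end{equation}
Its term of index $g$ vanishes at $x$ unless $I(x)\subset gJ$.

\begin{lem}\label{lem:free}
If $x$ is fixed by some $g\neq1$, then $I(x)=\emptyset$, and the invariant section $u_1\otimes\dots\otimes u_n$ is non-zero at $x$ for general $u$. There are finitely many such points.
\end{lem}

\begin{proof}
We may assume that $g$ has prime order. Then $g$ lies in every $H_j$. It has finitely many fixed points on $S_j$, and none on $B_j$.
\end{proof}

\noindent So $G$ acts freely on the general member of $V^G$, and only smoothness remains to be proved.

\subsection{Special coordinates of a base point}

In this subsection and the next we assume that $d_j\geq3$ for all $j$. We say that we are in the \emph{cubic case} if some $S_j$ is a cubic surface and $|G|>3$. Then $G$ is a cyclic $3$-group, all $H_j$ equal $\Omega=\Z_3$, and the critical indices are those of the cubic surfaces. In this case $G_9$ denotes the subgroup of order nine. Its orbits on the indices have three elements.

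Let $K\leq G$, and let $I$ be a non-empty $K$-stable set of critical indices. We call $(K,I)$ \emph{good} if some element of $V_I^K$ vanishes nowhere on the finite set $B_I$. It is enough that $V_I^K$ have no base point in $B_I$.

\begin{lem}\label{lem:good}
The pair $(K,I)$ is good, except possibly in the following cases:
\begin{itemize}
\item[(E1)] $I=\{i\}$ and $K=H_i$;
\item[(E2)] we are in the cubic case, $K=G_9$, and $I$ is a single orbit.
\end{itemize}
\end{lem}

\begin{proof}
If $(K,I_1)$ and $(K,I_2)$ are good and $I_1\cap I_2=\emptyset$, then $(K,I_1\cup I_2)$ is good. We shall also take \emph{norms}. Suppose that $(K',I')$ is good, with section $f$, that $K'\leq K$, and that $I$ is the disjoint union of the sets $gI'$ for $g\in K/K'$. Then $\bigotimes_{g\in K/K'}gf$ shows that $(K,I)$ is good.

The group $G$ acts freely on the disjoint union of the $B_j$, so we can trivialize the bundles $-K_{S_j}|_{B_j}$ equivariantly. For $b\in B_j$, let $\tau_b\in W_j$ take the value $1-d_j$ at $b$ and $1$ at the other points of $B_j$. Then $g\tau_b=\tau_{gb}$. For $x\in B_I$, the invariant section $\sum_{g\in K}g(\bigotimes_{i\in I}\tau_{x_i})$ has at $x$ the value
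\[
\Gamma(x)=\sum_{g\in K}\ \prod_{i\in I,\ (gx)_i=x_i}(1-d_i).
\]
In Steps 1--3 we show that $\Gamma(x)\neq0$ for all $x\in B_I$ in three basic situations.

\smallskip
\noindent\emph{Step 1: $K\leq H_i$ for some $i\in I$, and we are not in case (E1).} Divide $\Gamma(x)$ by the term of the identity. Every $g\neq1$ moves $x_i$, so each of the other $|K|-1$ terms now has absolute value at most $1/(d_i-1)$. This suffices if $|K|<d_i$. Otherwise $K=H_i$ and $|I|\geq2$. A non-trivial element of $\Omega$ then moves at least two coordinates, and its term is strictly smaller.

\smallskip
In the next two steps $K$ is transitive on $I$ and $H=H_i$ is a normal subgroup of $K$. Put $d=d_i$, $q=1-d$, and let $a(g)$ be the number of coordinates at which $gx$ and $x$ agree. Then $\Gamma(x)=\sum_gq^{a(g)}$. For each $j\in I$, every coset of $H$ contains exactly one $g$ with $(gx)_j=x_j$. So the values of $a$ on a coset are $d$ non-negative integers with sum $|I|$; we call them its \emph{pattern}. The coset $H$ contributes $q^{|I|}-q$. No $g\neq1$ has $a(g)=|I|$, since a power of $g$ of prime order moves every coordinate.

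\smallskip
\noindent\emph{Step 2: $[K:H]=p$ is prime and $d\geq4$.} Since $\Omega\leq H$, the prime $p$ divides $d$.

If $p=2$, the other coset has pattern $(1,1,0,\dots)$, and $\Gamma(x)=q^2-1\neq0$.

If $p=3$, the patterns $(2,1,0,\dots)$ and $(1,1,1,0,\dots)$ contribute $q^2-1$ and $2q-2$. Hence
\[
\Gamma(x)\leq q^3-q+2(q^2-1)=(q^2-1)(q+2)<0 .
\]

If $p=5$, then $d=5$ and $H$ contributes $-1020$. Each of the four other cosets contributes at most $255$, with equality only for the pattern $(4,1,0,0,0)$. If $a(g)=4$, then $x$ and $gx$ differ at one index $j$, while $gx$ and $g^2x$ differ only at $gj\neq j$. So $a(g^2)=3$. Equality therefore fails for some coset, and $\Gamma(x)<0$.

\smallskip
\noindent\emph{Step 3: $d=3$ and $K=\langle\gamma\rangle$ has order $27$.} Identify $B_i$ with $\Z_3$ so that $\gamma^9$ acts by adding $1$. Put $\xi(k)=(\gamma^kx)_i$ and $\delta_m(k)=\xi(k+m)-\xi(k)$. The sequence $\delta_m$ has period $9$, its sum over a period is $m\in\Z_3$, and
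\[
\delta_m(k)=\delta_1(k)+\dots+\delta_1(k+m-1).
\]
The number $a(\gamma^m)$ counts the zeros of $\delta_m$ in a period, and the pattern of $\gamma^mH$ consists of the multiplicities of its three values. Let $c_m$ be the contribution of this coset. As $a(g)=a(g^{-1})$,
\[
\Gamma(x)=-510+2(c_1+c_2+c_3+c_4).
\]
The patterns $(8,1,0)$, $(6,2,1)$, $(6,3,0)$ contribute $255$, $66$, $57$, and every other pattern contributes at most $30$.

Suppose that some $\delta_m$ has pattern $(8,1,0)$. Its sum is non-zero, so $3\nmid m$, and after changing the generator we may assume $a(\gamma)=8$. Then $\delta_1$ has one non-zero entry, so $\delta_m$ has pattern $(9-m,m,0)$ for $m\leq4$. We get $\sum c_m=255-123+57-15\neq255$.

Suppose that this pattern does not occur and that $\sum c_m=255$. Then every $c_m\geq255-3\cdot66=57$, so each of $\delta_1,\dots,\delta_4$ takes some value exactly six times. Replacing $\gamma$ by an element of $\gamma H$, we may assume that for $\delta_1$ this value is $0$. The other three entries have sum $1$, so they are $1,1,2$ in some order. Then $\delta_2$ takes the value $1$ at most four times and the value $2$ at most three times, so it has six zeros. The number of its non-zero entries is $2r+e$, where $r$ is the number of cyclic runs of non-zero entries of $\delta_1$, and $e$ is $1$ or $0$ according as the two entries $1$ are adjacent or not. So $r=e=1$, and the run is $1,1,2$ or its reverse. But then $\delta_3$ has pattern $(5,2,2)$, a contradiction.

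\smallskip
\noindent\emph{Step 4: the general case.} By Step 1 we may assume that $K$ fixes no index of $I$. Suppose that we are in the cubic case with $K=G_9$, and that $I$ has at least two orbits. Let $I'$ be a set of representatives. Then $(\Omega,I')$ is good by Step 1, and we take the norm.

In the remaining cases we treat each orbit $Ki$ separately. If $K\cap H_i\neq H_i$, we take the norm from $(K\cap H_i,\{i\})$, which is good by Step 1. Otherwise $H_i$ is a proper subgroup of $K$. If $d_i\geq4$, there is $K'\leq K$ in which $H_i$ is normal of prime index, because $G$ is a $p$-group or $H_i=\Omega$. If $d_i=3$, then $K$ is cyclic and has a subgroup $K'$ of order $27$. By Step 2 or Step 3 the pair $(K',K'i)$ is good, and we take the norm.
\end{proof}

\begin{cor}\label{cor:I}
Let $K\leq G$, let $x$ be a base point of $V^K$, and let $K_0$ be the stabilizer of $I(x)$ in $K$. Then $(K_0,I(x))$ is as in (E1) or (E2).
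\end{cor}

\begin{proof}
The set $I=I(x)$ is not empty, as $u_1\otimes\dots\otimes u_n$ vanishes at $x$. For $f\in V_I^{K_0}$, the section $[f]_K$ has at $x$ the value $|K_0|\,f(x_I)\,u_{I^c}(x_{I^c})$. Hence $f(x_I)=0$, and $(K_0,I)$ is not good.
\end{proof}

\subsection{The dimension of the base locus}

\begin{prop}\label{prop:dim}
Outside the cubic case, $\dim\Bs\leq1$. In the cubic case $\dim\Bs\leq3$, and the base points with $|I(x)|=3$ form a set of dimension at most $1$.
\end{prop}

\begin{proof}
Let $x\in\Bs$, put $I=I(x)$, choose $i\in I$ and put $d=d_i$. Let $\hat x_j\in V_j^*$ be an evaluation functional at $x_j$, and let $\hat x=\bigotimes_j\hat x_j$. That $x$ is a base point means $\sum_{g\in G}g\hat x=0$. The components of the family $(g\hat x)_{g\in G}$ are permuted by left multiplication. So they are the left cosets of a subgroup $K$, and
\begin{equation}\label{eq:relation}
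\sum_{g\in K}g\hat x=0 .
\end{equation}
In particular $x$ is a base point of $V^K$. By Corollary \ref{cor:I}, the stabilizer $K_0$ of $I$ in $K$ is $H_i$ or $G_9$, and $K\supset H_i\supset\Omega$.

\smallskip
\noindent\emph{First case: $K=K_0$.} We claim that the image of $V_I$ in the functions on the free orbit $Kx_I$ contains all functions of sum zero. In case (E1) this is Lemma \ref{lem:surface}(iv). In case (E2), let $\gamma$ generate $G_9$, and let $t,t'$ be a basis of $W_i$ of eigenvectors of $\Omega$. They vanish nowhere on $B_i$. The image is a subrepresentation defined over $\Q$, because it is spanned by products of the $\tau_b$. It contains $t\otimes\gamma t\otimes\gamma^2t$, on which $\gamma$ acts by a primitive cube root of unity. It also contains $t\otimes\gamma t\otimes\gamma^2t'$, which is not fixed by $\Omega$. So it contains both non-trivial summands of $\Q[\Z_9]$, and the claim follows.

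Thus every linear relation among the $g\hat x_I$, $g\in K$, has constant coefficients. By \eqref{eq:relation}, the tensor $g\hat x_{I^c}$ does not depend on $g\in K$. Since the bundles $-K_{S_j}$ are very ample, $\Omega$ fixes $x_j$ for all $j\notin I$. There are only finitely many such $x$.

\smallskip
\noindent\emph{Second case: $K\neq K_0$.} The orbit $O=Ki$ has $|K|/d$ elements and strictly contains $I$. Let $R_j\subset V_j^*$ be the span of the evaluations at the points $(gx)_j$, $g\in K$. Its dimension $r_j$ is constant on $K$-orbits. By \eqref{eq:relation} and Theorem \ref{thm:split},
\[
\sum_j(r_j-1)\leq|K|-2 .
\]
As $H_i\leq K$, the space $R_i$ contains the evaluations at all points of $B_i$. These span the annihilator of $U_i$, of dimension $d-1$. So $r_i=d-1+\varepsilon$, where $\varepsilon$ is the dimension of the image of $R_i$ in $U_i^*$. We have $\varepsilon\geq1$ because $O\neq I$. The inequality becomes
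\[
\frac{|K|}{d}\,(d-2+\varepsilon)+\sum_{j\notin O}(r_j-1)\leq|K|-2 .
\]
Therefore
\begin{equation}\label{eq:two}
\varepsilon=1\qquad\text{and}\qquad\sum_{j\notin O}(r_j-1)<\frac{|K|}{d}.
\end{equation}

The first statement gives a non-zero $v\in U_i$ vanishing at all the points $(gx)_i$, $g\in K$. Putting $v_{gi}=gv$, we obtain $v_j(x_j)=0$ for all $j\in O$.

Now let $j\notin O$. Its $K$-orbit has at least $|K|/|H_j|$ elements, so $r_j-1<|H_j|/d$ by \eqref{eq:two}. If $|H_j|\leq d$, then $r_j=1$ and $\Omega$ fixes $x_j$. By Table \ref{tab:special} and the construction in \S\ref{setup}, the only other possibility is $\Omega=\Z_2^2$, $d=4$, $S_j=\F_0$ and $|H_j|=8$. Then $r_j\leq2$. Three distinct points impose independent conditions on $\O_{\F_0}(2,2)$, so the $\Omega$-orbit of $x_j$ has at most two points. In both cases $x_j$ lies in the finite set $\Phi_j$ of points of $S_j$ with non-trivial stabilizer.

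It follows that $x$ is in the image of one of the finitely many projective varieties
\[
Z_{i,O}=\big\{(y,[v])\in\Bs\times\P(U_i):\ y_i\in B_i,\ \ v_j(y_j)=0\ (j\in O),\ \ y_j\in\Phi_j\ (j\notin O)\big\}.
\]
Consider a fibre of $Z_{i,O}\to\P(U_i)=\P^1$. Put $N=G_9i$ in the cubic case and $N=\{i\}$ otherwise. By Corollary \ref{cor:I}, we have $I(y)\subset N$ at every point of the fibre. So for $j\in O\setminus N$ the coordinate $y_j$ maps the fibre to $\{v_j=0\}\setminus B_j$. This curve is affine, since $B_j$ is cut out on $\{v_j=0\}$ by an ample divisor. As the fibre is projective, $y_j$ takes finitely many values on it.

Outside the cubic case the fibres are therefore finite. In the cubic case two coordinates remain, and each lies on a curve, so the fibres have dimension at most two. Where $|I(y)|=3$, these two coordinates also lie in finite sets.
\end{proof}

\subsection{Smoothness}

\begin{proof}[Proof of Theorem \ref{thm:exist} when all $d_j\geq3$]
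By Lemma \ref{lem:bertini} and Proposition \ref{prop:dim}, it suffices to show that $\rk(x)\geq2$ at every base point, and that $\rk(x)\geq4$ in the cubic case when $|I(x)|=1$. Let $S_j(x)$ be the copy of $S_j$ through $x$ on which the other coordinates are constant. Take $i\in I=I(x)$ and a general invariant family $u$.

If $I=\{i\}$, the section $u_1\otimes\dots\otimes u_n$ restricts on $S_i(x)$ to a non-zero multiple of $u_i$. If $|I|=3$, put $J=I\setminus\{i\}$ and use Lemma \ref{lem:good} to choose $f\in V_J^\Omega$ with $f(x_J)\neq0$. On $S_i(x)$ only the terms of $[f]_G$ with $gJ=J$ survive. These are the terms with $g\in\Omega$, since $|G|$ is odd. So the restriction is again a non-zero multiple of $u_i$. In both cases, varying $u$ gives $\rk(x)\geq2$ by Lemma \ref{lem:surface}(iv).

Suppose that we are in the cubic case and $I=\{i\}$. Choose $\gamma\in G\setminus\Omega$. The indices $i$, $j=\gamma i$ and $k=\gamma^{-1}i$ are distinct. The sections just used vanish identically on $S_j(x)$. So it is enough to find invariant sections whose differentials span the cotangent space of $S_j(x)$ at $x$.

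Let $t'\in W_j$ be an eigenvector of $\Omega$, let $t\in W_i$ be one with the inverse character, and put $J=\{i,j\}$. On $S_j(x)$ only the terms of $[t\otimes t']_G$ with $i\in gJ$ survive. The three terms with $g\in\Omega$ are equal, and give a non-zero multiple of $t'$. The others have $gJ=\{k,i\}$ and give a multiple of $u_j$. So the differential at $x$ is a non-zero multiple of $d(t'/u_j)$.

Let $\theta$ be a tangent vector of $S_j$ at $x_j$ killed by all these forms. If some $t'(x_j)\neq0$, then $\theta$ also kills $d(u_j'/u_j)$ for general $u,u'$, because $u_j'/u_j=(t'/u_j)/(t'/u_j')$. If $W_j$ vanishes at $x_j$, then $x_j$ is an isolated fixed point of $\Omega$, and the invariant function $u_j'/u_j$ has zero differential there. In both cases $\theta$ kills $d(s/u_j)$ for every $s\in V_j$. So $\theta=0$ by very ampleness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist} when some $d_j=2$]
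By (c), $G=\langle\sigma\rangle$ has order two. The critical indices are those with $d_j=2$, and for them $W_j=\C t_j$. The curve $t_j=0$ is smooth. Indeed, in the notation of Table \ref{tab:special}, a multiple root of $f_4(u_0,u_1,0)$ would be a singular point of the branch quartic.

At a base point $x$ we have $\sigma\hat x=-\hat x$, so every $\hat x_j$ is an eigenvector of $\sigma$. Its eigenvalue is $-1$ exactly when $j\in I=I(x)$. Hence $|I|$ is odd and $W_j$ vanishes at $x_j$ for all $j\notin I$. If $d_j\geq3$, this makes $x_j$ a fixed point. So the base points with a given $I$ form a set of dimension at most $m$, the number of critical indices outside $I$.

For each of these $m$ indices $j$, take $J=I\cup\{j\}$. Take also $J=I\setminus\{i\}$ for one $i\in I$. The $m+1$ sections $(\bigotimes_{l\in J}t_l)\otimes u_{J^c}$ are invariant. Their differentials at $x$ are non-zero multiples of the $dt_j$ and of $du_i$. So $\rk(x)>m$, and Lemma \ref{lem:bertini} applies.
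\end{proof}

\noindent Single blocks already give new examples. By \eqref{eq:h11}, there are free quotients of fivefolds in $(dP_3)^3$ by $\Z_9$ with $h^{1,1}=3$. There are free quotients of sevenfolds in $(dP_4)^4$, by $\Z_{16}$ and by the generalized quaternion group of order $16$, with $h^{1,1}=2$. For every $k\geq1$, the group $\Z_{5^{k+1}}$ acts freely on a hypersurface in the product of $5^k$ copies of $dP_5$, and the quotient has $h^{1,1}=1$.

\section{Results of Non-existence}\label{non}

We now show that condition (c) is necessary.

\subsection{A factor $dP_1$}

The following argument is known; compare the example in \cite{HV}.

\begin{prop}\label{prop:one}
If $X=dP_1\times X'$, every member of $|-K_X|$ is singular.
\end{prop}

\begin{proof}
A section has the form $u_0f_0+u_1f_1$, where $u_0,u_1$ vanish at the base point $b$ of $|-K_{dP_1}|$ and $f_0,f_1\in H^0(-K_{X'})$. As $-K_{X'}$ is ample and $\dim X'\geq2$, the $f_k$ have a common zero $y$. The section vanishes to order two at $(b,y)$.
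\end{proof}

\subsection{A factor $dP_2$ and a group of order greater than $2$}

\begin{prop}\label{prop:two}
If $X$ has a factor $dP_2$ and $G$ acts freely on a smooth $Y\in|-K_X|$, then $|G|\leq2$.
\end{prop}

\begin{proof}
Suppose $|G|>2$. The group is admissible, and we use the notation of \S\ref{setup}. By Lemma \ref{lem:free}, every $g\neq1$ has determinant $1$ at its fixed points. So the equation $s$ of $Y$ is invariant, by Lemma \ref{lem:det}.

Let $d_i=2$. Then $H_i=\Omega=\langle\sigma\rangle$ has order two, and $W_i=\C t$ with $\sigma t=-t$. Since $G$ is a $2$-group with one involution, $\sigma=\gamma^2$ for some $\gamma$. This element exchanges $i$ with another index $j$. Write $X=S_i\times S_j\times X'$, where $X'$ may be a point, and choose $b\in B_i$, $b'\in B_j$ and a fixed point $y\in X'$ of $\gamma$. Near $y$ we trivialize $-K_{X'}$ by the $\gamma$-invariant section $u_{\{i,j\}^c}$. We show that each component of $s$, for the decompositions of $V_i$ and $V_j$, vanishes to order two at $(b,b',y)$.

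This is clear for $U_i\otimes U_j$. For $U_i\otimes W_j$ and $W_i\otimes U_j$, the coefficients are functions near $y$ which change sign under $\sigma$. So they vanish at $y$, while $U_i$ and $U_j$ vanish at $b$ and $b'$. The last component is $t\otimes\gamma t\otimes f$. As $\gamma(t\otimes\gamma t)=-t\otimes\gamma t$, we have $\gamma f=-f$, hence $f(y)=0$. Moreover $\sigma f=f$ and $d_y\sigma=-1$, hence $d_yf=0$. So $Y$ is singular, a contradiction.
\end{proof}

\section{On the Relation between $\Aut(Y)$ and $\Aut(X)$}\label{relation}

For $n=2$, the first assertion below is the description of $\Aut(X)$ in \cite{BF}. The use of the nef cone to extend automorphisms follows Cantat and Oguiso \cite{CO}; see also \cite[\S2.2]{W}, where the ambient space is a product of projective spaces. Our cone need not be simplicial, so we have to recognize the factors among its faces.

\begin{thm}\label{thm:extend}
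Let $X$ and $X'$ be products of at least two del Pezzo surfaces.
\begin{itemize}
\item Every isomorphism $X\to X'$ is, up to a permutation, a product of isomorphisms between the factors.
\item Every isomorphism between smooth anticanonical divisors $Y\subset X$ and $Y'\subset X'$ extends uniquely to an isomorphism $X\to X'$.
\item $\Aut(Y)$ is finite.
\end{itemize}
\end{thm}

\begin{proof}
Let $M$ be $X$ or $Y$. We show that the projections $p_i\colon M\to F_i$ are determined by the variety $M$, up to order and up to isomorphisms of the targets. By Theorem \ref{thm:kollar},
\[
\Nef(M)=\Nef(F_1)\oplus\dots\oplus\Nef(F_r).
\]
Let $\nu$ denote numerical dimension. A nef class $D=\sum D_i$ has $\nu_X(D)=\sum\nu(D_i)$. Since $Y$ is ample, $\nu_Y(D)=\min\{\nu_X(D),\dim Y\}$. As $\dim Y\geq3$, the condition $\nu(D)=2$ means the same on $X$ and on $Y$.

An extremal ray of $\Nef(M)$ spanned by a class $L$ with $\nu(L)=2$ lies in $\Nef(F_i)$ for some surface $F_i$, and then
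\[
\Nef(F_i)=\{D\in\Nef(M):\nu(D+L)=2\}.
\]
Every surface $F_i$ has such a ray, because it has a birational morphism to $\P^2$ and we can pull back $\O(1)$. The extremal rays lying in none of these faces are the cones of the factors $\P^1$. So the set of faces $\Nef(F_i)$ is determined by $M$.

A fibre of $p_i$ is either the product of the other factors, which has dimension at least two, or an ample divisor in it. So $p_i$ is surjective with connected fibres. It contracts exactly the curves orthogonal to $\Nef(F_i)$. By the rigidity lemma it is determined by this face.

Hence an isomorphism $f\colon M\to M'$ gives a bijection $\pi$ and isomorphisms $f_i\colon F_i\to F'_{\pi(i)}$ with $p'_{\pi(i)}f=f_ip_i$, and these data are determined by $f$. Their product is an isomorphism $X\to X'$ which restricts to $f$. This proves the first two assertions. Finally, $\Aut(Y)$ preserves the ample class $-K_X|_Y$, and $H^0(T_Y)=H^{2n-2,0}(Y)=0$. So it is finite.
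\end{proof}

\noindent Theorems \ref{thm:necessary}, \ref{thm:exist} and \ref{thm:extend}, with Propositions \ref{prop:one} and \ref{prop:two}, prove Theorem A.

\begin{cor}
A finite group $G\neq1$ acts freely on a smooth anticanonical divisor in some product of at least two del Pezzo surfaces if and only if $\Omega(G)$ is one of
\[
\Z_2,\quad\Z_3,\quad\Z_5,\quad\Z_6,\quad\Z_2^2,\quad\Z_3^2 .
\]
For a product of $n$ surfaces $|G|\leq9n$, and this bound is attained exactly when $n$ is a power of $3$.
\end{cor}

\begin{proof}
The list is read from Table \ref{tab:special}. Conversely, apply Theorem A to the square of a block $\Ind_\Omega^GF$ with $F\neq dP_2$. Each block of $X$ gives $|G|\leq2n|H|/\dim F\leq9n$. Equality requires $H=\Z_3^2$ and $n=[G:H]$, so that $n$ is a power of $3$. For such $n$ take $G=\Z_{3n}\times\Z_3$.
\end{proof}

\section{List of the Threefolds}\label{list}

Table \ref{tab:three} contains all the non-trivial free quotients for $n=2$. On a product which does not appear, no non-trivial group acts freely on a smooth anticanonical divisor. We write $Q_8$ for the quaternion group, $\Dic_3$ for the dicyclic group of order twelve, and
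\[
M_{16}=\langle g,h\mid g^8=h^2=1,\ hgh=g^5\rangle .
\]

\begin{table}[htp]
\centering
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$S_1$ & $S_2$ & $G=\pi_1(Y/G)$ & $h^{1,1}$ & $h^{1,2}$ & families\\ \hline\hline
$\P^2$ & $\P^2$ & $\Z_3^2$ & 2 & 11 & 2\\
 & & $\Z_3$ & 2 & 29 & 1\\ \hline
$\P^2$ & $dP_6$ & $\Z_3$ & 3 & 21 & 1\\ \hline
$\P^2$ & $dP_3$ & $\Z_3$ & 4 & 13 & 1\\ \hline
$\F_0$ & $\F_0$ & $\Z_4^2$, $\Z_4\rtimes\Z_4$, $\Z_8\times\Z_2$, $M_{16}$, $Q_8\times\Z_2$ & 1 & 5 & 5\\
 & & $\Z_8$, $Q_8$ & 1 & 9 & 2\\
 & & $\Z_4\times\Z_2$ & 2 & 10 & 1\\
 & & $\Z_4$ & 2 & 18 & 1\\
 & & $\Z_2^2$ & 4 & 20 & 1\\
 & & $\Z_2$ & 4 & 36 & 1\\ \hline
$\F_0$ & $dP_6$ & $\Z_2$ & 5 & 29 & 1\\ \hline
$\F_0$ & $dP_4$ & $\Z_4$ & 3 & 11 & 1\\
 & & $\Z_2^2$ & 5 & 13 & 1\\
 & & $\Z_2$ & 6 & 22 & 1\\ \hline
$\F_0$ & $dP_2$ & $\Z_2$ & 7 & 15 & 1\\ \hline
$dP_6$ & $dP_6$ & $\Z_{12}$, $\Dic_3$ & 1 & 4 & 2\\
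 & & $\Z_6$ & 2 & 8 & 1\\
 & & $\Z_4$ & 3 & 12 & 1\\
 & & $\Z_3$ & 4 & 16 & 1\\
 & & $\Z_2$ & 6 & 24 & 1\\ \hline
$dP_6$ & $dP_4$ & $\Z_2$ & 7 & 19 & 1\\ \hline
$dP_6$ & $dP_3$ & $\Z_3$ & 5 & 11 & 1\\ \hline
$dP_6$ & $dP_2$ & $\Z_2$ & 8 & 14 & 1\\ \hline
$dP_5$ & $dP_5$ & $\Z_5$ & 2 & 7 & 1\\ \hline
$dP_4$ & $dP_4$ & $\Z_8$, $Q_8$ & 2 & 4 & 2\\
 & & $\Z_4\times\Z_2$ & 3 & 5 & 1\\
 & & $\Z_4$ & 4 & 8 & 2\\
 & & $\Z_2^2$ & 6 & 10 & 1\\
 & & $\Z_2$ & 8 & 16 & 1\\ \hline
$dP_4$ & $dP_2$ & $\Z_2$ & 9 & 13 & 1\\ \hline
$dP_3$ & $dP_3$ & $\Z_3$ & 6 & 9 & 1\\ \hline
$dP_2$ & $dP_2$ & $\Z_2$ & 10 & 12 & 1\\ \hline
\end{tabular}
\caption{The $41$ families of threefolds.}\label{tab:three}
\end{table}

\begin{proof}[Proof of Theorem B]
By Theorem A we have to list the products of blocks of total dimension four which satisfy (c). A block has dimension $[G:\Omega]$ if $F=\P^1$ or $(F,H)=(dP_4,\Z_4)$, and $2[G:\Omega]$ otherwise. In the first two cases $G$ is a $2$-group. So $[G:\Omega]$ is $1$, $2$ or $4$, and $|\Omega|$ is even if $G\neq\Omega$.

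\smallskip
\noindent\emph{Index one.} We choose an unordered pair of surfaces: among $\F_0,dP_6,dP_4,dP_2$ for $\Z_2$; among $\F_0,dP_4$ for $\Z_2^2$; among $\P^2,dP_6,dP_3$ for $\Z_3$. There is one choice for each of $\Z_5$ and $\Z_6$. For $\Z_3^2$ the two commutators are equal or inverse, which gives two cases up to $\Aut(G)$. The total is $10+3+6+2+2=23$.

\smallskip
\noindent\emph{Index two.} For $G=\Z_4$ there are two blocks of dimension two, namely $(\P^1)^2$ and $dP_4$ with $H=G$. They give three products. There are also the blocks $(dP_6)^2$ and $(dP_4)^2$ with $H=\Z_2$, while $(dP_2)^2$ is excluded by (c). For $\Omega=\Z_2^2$ we have $G=\Z_4\times\Z_2$, acting on $(\P^1)^2\times(\P^1)^2$ or on $(dP_4)^2$. For $\Omega=\Z_6$ we have $G=\Z_{12}$ or $\Dic_3$, acting on $(dP_6)^2$. The total is $5+2+2=9$.

\smallskip
\noindent\emph{Index four.} For $\Omega=\Z_2$ we have $G=\Z_8$ or $Q_8$, acting on $(\P^1)^4$, or on $(dP_4)^2$ with $H=\Z_4$. This subgroup is unique up to $\Aut(G)$. For $\Omega=\Z_2^2$ the block is $(\P^1)^4$, and $G$ is one of the five groups of order $16$ with exactly three involutions. The total is $4+5=9$.

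\smallskip
In each of these $41$ cases the actions on $X$ are parametrized by an irreducible variety, by Proposition \ref{prop:table}. The spaces $V^G$ form a vector bundle over it. The sections defining a smooth $Y$ with free action form an open subset, which is not empty by Theorem \ref{thm:exist}. So each case gives one irreducible family.

An isomorphism $Y/G\to Y'/G'$ lifts to the universal covers. By Theorem \ref{thm:extend} the lift extends to an isomorphism $X\to X'$ carrying $G$ to $G'$. So different cases have no member in common. Finally, $h^{1,1}$ is given by \eqref{eq:h11}, and $h^{1,2}=h^{1,1}+d_1d_2/|G|$ because $\chi(Y)=-2d_1d_2$ \cite[Theorem 3.1]{BF}.
\end{proof}

\noindent The table settles the cases left open in \cite{BF}. The largest order for $dP_6\times dP_2$ and $dP_2\times dP_2$ is $2$, although $M(S_1,S_2)=4$. The bound $M(S_1,S_2)=2$ is attained for $\F_0\times dP_2$ and $dP_4\times dP_2$. The least heights for $dP_6\times dP_4$, $\F_0\times dP_4$ and $dP_4\times dP_4$ are $26$, $14$ and $6$. The only quotients with Euler characteristic $\pm6$ are those in the families of \cite{TY} and \cite{BCD}.

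\medskip

\noindent For $(\P^1)^4$ our eleven groups are those found by Braun \cite{Br}; see \cite[\S1.3]{CCM}. The group $M_{16}$ is excluded in the arXiv version of \cite{BFNP}, so we give it explicitly:
\[
g(z_1,z_2,z_3,z_4)=(-z_4,z_1,z_2,z_3),\qquad h(z_1,z_2,z_3,z_4)=\Big(\frac1{z_1},-\frac1{z_2},\frac1{z_3},-\frac1{z_4}\Big).
\]
Here $hgh=g^5$, and $\Omega=\langle g^4,h\rangle$ is the stabilizer of each factor and acts faithfully on it. So Theorem A applies.

\end{document}
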